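\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TrFun}{\mathcal{T}}
\newcommand{\TrDis}{{\widetilde{Wb}_{2}}}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cone}{\mathscr{S}}
\newcommand{\const}{\mathfrak{c}}
\newcommand{\cost}{\mathcal{C}}
\newcommand{\ovom}{{\overline\Omega}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\argmin}{arg\,min}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
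\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A dual approach to Fokker--Planck with Dirichlet BC]{A dual approach to the JKO scheme\\ for the Fokker--Planck equation\\ with general Dirichlet boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of F.~Quattrocchi: on an arbitrary bounded open set, a modified Jordan--Kinderlehrer--Otto scheme is well posed and converges to a solution of the Fokker--Planck equation with prescribed positive Dirichlet data.

We solve each step of the scheme through its dual, a maximization problem with an obstacle. One first variation of the dual functional yields existence, uniqueness, and the Euler--Lagrange equation, while regularity and an exact discrete boundary condition come with the maximizer. The passage to the limit then needs a single energy estimate.

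We also give a short proof of the companion result that, on an interval, the limit is a curve of maximal slope.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subseteq\R^d$ be open, bounded, and nonempty, and consider the Dirichlet problem
\begin{equation}\label{eq:fp0}
\partial_t\rho_t=\dive(\nabla\rho_t+\rho_t\nabla V)\ \text{ in }\Omega,\qquad
\rho_t=e^{\Psi-V}\ \text{ on }\partial\Omega,
\end{equation}
with initial datum $\rho_0\ge0$. R.~Jordan, D.~Kinderlehrer, and F.~Otto~\cite{JKO} constructed solutions of the Fokker--Planck equation by repeatedly minimizing the sum of an entropy and a squared Wasserstein distance. Their scheme conserves mass, so it has to be modified in order to reach~\eqref{eq:fp0}.

A.~Figalli and N.~Gigli~\cite{FG} did this for constant~$\Psi$, by means of a distance~$Wb_2$ that lets mass be exchanged with~$\partial\Omega$. J.~Morales~\cite{Mor} treated nonconstant boundary data for a class of reaction-diffusion equations. F.~Quattrocchi~\cite{Q} then introduced a scheme on signed measures on~$\ovom$ and proved that it converges to a solution of~\eqref{eq:fp0}, with no regularity of~$\partial\Omega$ and very little of~$V$ and~$\rho_0$. His is the only proof of this theorem that we know of, and our purpose is to give a simpler one.

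\subsubsection*{Related literature}
D.~Kim, D.~Koo, and G.~Seo~\cite{KKS}, and M.~Erbar and G.~Meglioli~\cite{EM}, extended~\cite{FG} to nonlinear diffusions. M.~Gw\'o\'zd\'z~\cite{Gw} studied the modulus of continuity of the Dirichlet heat flow w.r.t.~$Wb_2$. In these works the boundary data are constant.

W.~Gangbo~\cite{Gan} showed that optimal maps can be obtained from the Euler--Lagrange equation of the dual transport problem. We borrow his differentiation of the $c$-transform.

M.~Jacobs, I.~Kim, and J.~Tong~\cite{JKT} analyzed the mass-preserving JKO scheme for spatially inhomogeneous energies through its dual, exploiting the fact that the dual variable is more regular than the density; see also~\cite[Chapter~8]{San}. In method, this is the work closest to ours.

\subsection*{Our contribution}
We reprove, under the original hypotheses and without using any result of~\cite{Q}:
\begin{enumerate}
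\item the main theorem of~\cite{Q}, on the convergence of the scheme in any dimension;
\item its one-dimensional refinement, on curves of maximal slope.
\end{enumerate}

\subsubsection*{Convergence of the scheme}
Let $\cone$ be the set of finite signed Borel measures~$\mu$ on~$\ovom$ with $\mu(\ovom)=0$ whose restriction~$\mu_\Omega$ to~$\Omega$ is nonnegative. Set
\[
\Ent(\mu)\coloneqq\int_\Omega\bigl(\rho\log\rho+(V-1)\rho+1\bigr)\dif x+\int_{\partial\Omega}\Psi\dif\mu
\qquad\text{if }\mu_\Omega=\rho\dif x,
\]
and $\Ent(\mu)\coloneqq\infty$ if $\mu_\Omega$ has no density. Fix $\mu_0\in\cone$ with $(\mu_0)_\Omega=\rho_0\dif x$. With the transportation functional~$\TrFun$ recalled in Section~\ref{sec:transport}, the scheme reads
\begin{equation}\label{eq:jko}
\mu^\tau_0\coloneqq\mu_0,\qquad
\mu^\tau_{(n+1)\tau}\in\argmin_{\mu\in\cone}\Bigl(\Ent(\mu)+\frac{\TrFun^2(\mu,\mu^\tau_{n\tau})}{2\tau}\Bigr),\qquad
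\mu^\tau_t\coloneqq\mu^\tau_{\lfloor t/\tau\rfloor\tau}.
\end{equation}
We denote by $\rho^\tau_t$ the density of $(\mu^\tau_t)_\Omega$.

\begin{theorem}[{\cite[Theorem~1.1]{Q}}]\label{thm:main}
Let $\int_\Omega\rho_0\log\rho_0\dif x<\infty$, let $\Psi\colon\ovom\to\R$ be Lipschitz, and let $V\in L^\infty(\Omega)$. Suppose that each open $\omega\Subset\Omega$ admits an exponent $p>d$ with $V\in W^{1,p}(\omega)$.
\begin{enumerate}
\item \emph{Well-posedness:} For all $\tau>0$ and $n\in\N_0$, the problem in~\eqref{eq:jko} has exactly one minimizer.
\item \emph{Convergence:} Every sequence $\tau\to0$ has a subsequence along which, for some densities $(\rho_t)_{t\ge0}$, we have $Wb_2(\rho^\tau_t\dif x,\rho_t\dif x)\to0$ for all $t\ge0$, and $\rho^\tau\to\rho$ in $L^1_{\mathrm{loc}}\bigl((0,\infty);L^q(\Omega)\bigr)$ for all $q\in[1,\frac d{d-1})$.
\item \emph{Equation:} The curve $t\mapsto\rho_t\dif x$ solves the Fokker--Planck equation in the weak sense of Section~\ref{sec:weak}.
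\item \emph{Boundary condition:} $\sqrt{\rho e^V}-e^{\Psi/2}\in L^2_{\mathrm{loc}}\bigl([0,\infty);W^{1,2}_0(\Omega)\bigr)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Our proof gives slightly more. The Sobolev regularity of~$V$ is used only in Statement~3, and Statement~2 holds for every finite $q\ge1$ with $q(d-2)<d$.
\end{remark}

The observation behind the proof is that, in the dual problem, the mass supplied by the boundary is the Lagrange multiplier of an obstacle constraint. The simplifications with respect to~\cite[Sections~4--5]{Q} are the following.
\begin{itemize}
\item In~\cite{Q}, existence, boundary behavior, Sobolev regularity, and uniqueness of a minimizer are proven one after the other. This takes several families of competitors, an approximation of~$V$, Brenier's theorem, a measurable selection, and an adapted theorem on generic uniqueness of minima. Here all four properties are contained in Proposition~\ref{prop:step}, which uses none of these tools.
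\item The minimizers satisfy an \emph{exact} Dirichlet condition, with an explicit datum within~$O(\tau)$ of~$\Psi$. We can therefore work in $W^{1,2}_0(\Omega)$ from the start, without truncations or smooth subdomains.
\item The $L^q$ contractivity and smoothing estimates of~\cite{Q} are not needed (and we do not reprove them), and neither is the Aubin--Lions lemma. Strong convergence follows from Rellich's theorem at each fixed time.
\end{itemize}

\subsubsection*{The gradient flow on an interval}
If transport from~$\partial\Omega$ to~$\partial\Omega$ is allowed in the definition of~$\TrFun$, one obtains a functional~$\TrDis$, which is a distance when $\Omega=(0,1)$.

\begin{theorem}[{\cite[Theorem~1.5]{Q}}]\label{thm:1d}
In the setting of Theorem~\ref{thm:main}, let $\Omega=(0,1)$ and $V\in W^{1,2}(0,1)$.
\begin{enumerate}
\item For small~$\tau$, the minimizers in~\eqref{eq:jko} do not change if~$\TrFun$ is replaced by~$\TrDis$.
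\item Every sequence $\tau\to0$ has a subsequence along which $\mu^\tau_t$ converges w.r.t.~$\TrDis$ to some~$\mu_t$, for all $t\ge0$.
\item The restrictions $(\mu_t)_\Omega$ have densities~$\rho_t$, for which Statements~2--4 of Theorem~\ref{thm:main} hold.
\item The curve $t\mapsto\mu_t$ is of maximal slope for~$\Ent$ in $(\cone,\TrDis)$, with respect to the descending slope.
\end{enumerate}
\end{theorem}

The hard part of this theorem is an upper bound on the slope. In~\cite[Section~6]{Q} it is derived from monotone maps, the Jacobian equation, and a case analysis at the endpoints. We obtain it by integrating two elementary bounds on the logarithm against an arbitrary transport plan.

\subsection*{Plan of the work}
Section~\ref{sec:formal} motivates the dual problem, and Section~\ref{sec:prelim} collects definitions and textbook facts. Theorem~\ref{thm:main} is proven in Section~\ref{sec:main}. Section~\ref{sec:1d} is needed only for Theorem~\ref{thm:1d}.

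\section{Formal derivation of the dual problem}\label{sec:formal}

This section serves only as motivation. For any function~$\phi$ we have
\[
\rho\log\rho+(V-1)\rho\ge\phi\rho-e^{\phi-V},
\]
with equality when $\rho=e^{\phi-V}$. If we replace the entropy by this lower bound, a step of the scheme becomes a linear problem: a unit of mass costs~$\phi$ in~$\Omega$ and~$\Psi$ on~$\partial\Omega$, and moving it from~$y$ to~$x$ costs $\abs{x-y}^2/(2\tau)$. The mass initially at $y\in\Omega$ simply goes to its cheapest destination. From $y\in\partial\Omega$, instead, an unlimited amount can be sent to any $x\in\Omega$. The lower bound is thus finite only if
\[
\phi(x)+\frac{\abs{x-y}^2}{2\tau}-\Psi(y)\ge0,\qquad x\in\Omega,\ y\in\partial\Omega.
\]
This is the obstacle. We will maximize the lower bound under this constraint, and mass will enter from the boundary only where~$\phi$ touches the obstacle.

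\section{Preliminaries}\label{sec:prelim}

\subsection{Setting and constants}
The hypotheses of Theorem~\ref{thm:main} are always in force, and $L\coloneqq\Lip\Psi$. The letter~$\const$ stands for positive constants that depend only on $\Omega,V,\Psi,\rho_0$ and on the displayed subscripts; in particular, they do not depend on~$\tau$. We write $\mu(f)\coloneqq\int f\dif\mu$, and $\norm\gamma$ for the mass of a nonnegative measure~$\gamma$. The marginals of~$\gamma$ are $\pi^1_\#\gamma$ and $\pi^2_\#\gamma$. Functions in~$C_c(\Omega)$ are extended by zero.

\subsection{Weak solutions}\label{sec:weak}
A curve $t\mapsto\rho_t\dif x$ is a weak solution if it is continuous in duality with~$C_c(\Omega)$, if $(1+\abs{\nabla V})\rho$ is integrable on $(0,\bar t\,)\times\omega$ for all $\bar t>0$ and $\omega\Subset\Omega$, and if
\begin{equation}\label{eq:weak}
\int_\Omega\zeta\,(\rho_t-\rho_s)\dif x=\int_s^t\!\!\int_\Omega\rho_r\,\mathcal L\zeta\dif x\dif r,
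\qquad\mathcal L\zeta\coloneqq\Delta\zeta-\langle\nabla\zeta,\nabla V\rangle,
\end{equation}
for all $\zeta\in C^2_c(\Omega)$ and $0\le s\le t$.

\subsection{Transportation functionals}\label{sec:transport}
For a nonnegative Borel measure~$\gamma$ on $\ovom\times\ovom$, let $\cost(\gamma)\coloneqq\int\abs{x-y}^2\dif\gamma$. Given $\mu,\nu\in\cone$, consider the conditions
\begin{enumerate}
\item[(A1)] $(\pi^1_\#\gamma)_\Omega=\mu_\Omega$ and $(\pi^2_\#\gamma)_\Omega=\nu_\Omega$;
\item[(A2)] $\gamma$ is finite and $\pi^1_\#\gamma-\pi^2_\#\gamma=\mu-\nu$;
\item[(A3)] $\gamma$ is concentrated on $Z\coloneqq(\Omega\times\ovom)\cup(\ovom\times\Omega)$.
\end{enumerate}
The infimum of $\sqrt{\cost(\gamma)}$ is called $Wb_2(\mu_\Omega,\nu_\Omega)$ under~(A1), $\TrDis(\mu,\nu)$ under (A1)--(A2), and $\TrFun(\mu,\nu)$ under (A1)--(A3), with $\inf\emptyset=\infty$. The last two sets of plans are denoted by $\Adm_\TrDis(\mu,\nu)$ and $\Adm_\TrFun(\mu,\nu)$. Note that $\TrFun(\mu,\mu)=0$, and that (A1) implies
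\begin{equation}\label{eq:mass}
\gamma(Z)\le\mu(\Omega)+\nu(\Omega).
\end{equation}

\begin{lemma}\label{lem:opt}
If $\TrFun(\mu,\nu)$ is finite, then the infimum defining it is attained.
\end{lemma}

\begin{proof}
Give $\ovom$ the topology of the disjoint union of~$\Omega$ and~$\partial\Omega$. This is a Polish topology with the same Borel sets, in which~$\Omega$ is both open and closed. Hence $\Adm_\TrFun(\mu,\nu)$ is weakly closed, and~$\cost$ is weakly continuous. The set $\Adm_\TrFun(\mu,\nu)$ is bounded by~\eqref{eq:mass}. It is also tight: if $K\subseteq\Omega$ is compact, the complement of the compact set $(K\cup\partial\Omega)^2$ has mass at most $(\mu+\nu)(\Omega\setminus K)$. Prokhorov's theorem concludes the proof.
\end{proof}

\subsection{Standard facts}
The following hold on every bounded open set.
\begin{enumerate}
\item[(F1)] A family of densities with $\int_\Omega\rho\log\rho\dif x$ bounded above is relatively weakly sequentially compact in~$L^1(\Omega)$ (Dunford--Pettis).
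\item[(F2)] A Lipschitz function on~$\ovom$ that vanishes on~$\partial\Omega$ lies in $W^{1,2}_0(\Omega)$. This space is normed by $\norm{\nabla\cdot}_{L^2}$, and embeds compactly in $L^{2q}(\Omega)$ if $1\le q<\infty$ and $q(d-2)<d$; see~\cite[Chapter~9]{Bre}.
\item[(F3)] On nonnegative measures on~$\ovom$ with a given finite mass, the Wasserstein distance~$W_2$ metrizes weak convergence; see~\cite[Chapter~5]{San}.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The proof consists of three propositions, one for each subsection. Proposition~\ref{prop:step} gives Statement~1 by induction on~$n$. Propositions~\ref{prop:weak} and~\ref{prop:limit} together give Statements~2--4.

\subsection{A single step}
Fix $\tau>0$ and $\bar\mu\in\cone$ with $\bar\mu_\Omega=\bar\rho\dif x$. Define the cost and the obstacle by
\[
c(x,y)\coloneqq\frac{\abs{x-y}^2}{2\tau},\qquad
a(x)\coloneqq\max_{z\in\partial\Omega}\bigl(\Psi(z)-c(x,z)\bigr),\qquad x,y\in\ovom.
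\]

\begin{proposition}\label{prop:step}
The functional $\Ent+\TrFun^2(\cdot,\bar\mu)/(2\tau)$ has a unique minimizer~$\mu$ in~$\cone$. There are a Lipschitz function $\phi\colon\ovom\to\R$ and an optimal plan $\gamma\in\Adm_\TrFun(\mu,\bar\mu)$ such that $\mu_\Omega=e^{\phi-V}\dif x$, $\phi=a$ on~$\partial\Omega$, and
\begin{equation}\label{eq:EL}
y=x+\tau\nabla\phi(x)\qquad\text{for $\gamma$-a.e. }(x,y)\in\Omega\times\ovom.
\end{equation}
\end{proposition}

We first set up the dual problem. For $f\colon\ovom\to\R$, let~$\hat f$ be equal to~$f$ in~$\Omega$ and to~$\Psi$ on~$\partial\Omega$. Let $\K\coloneqq\{\phi\in C(\ovom):\phi\ge a\}$. Since $a\ge\Psi$ on~$\partial\Omega$, the function~$\hat\phi$ is lower semicontinuous for every $\phi\in\K$, and we can define
\[
Q\phi(y)\coloneqq\min_{x\in\ovom}\bigl(\hat\phi(x)+c(x,y)\bigr),\qquad
J(\phi)\coloneqq\int_\Omega\bigl(\bar\rho\,Q\phi-e^{\phi-V}\bigr)\dif x.
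\]
The cost is Lipschitz in each variable with constant $\ell\coloneqq\diam(\Omega)/\tau$. Hence~$a$ and~$Q\phi$ are $\ell$-Lipschitz.

\begin{lemma}\label{lem:dual}
The functional~$J$ has a maximizer in~$\K$ that is Lipschitz and equals~$a$ on~$\partial\Omega$.
\end{lemma}

\begin{proof}
Given $\phi\in\K$, consider the $\ell$-Lipschitz function
\[
\phi^*(x)\coloneqq\max\Bigl\{a(x),\ \max_{y\in\ovom}\bigl(Q\phi(y)-c(x,y)\bigr)\Bigr\}.
\]
By definition of~$Q$, we have $a\le\phi^*\le\max\{a,\hat\phi\}$. Thus $\phi^*\le\phi$ in~$\Omega$ and $\phi^*=a$ on~$\partial\Omega$. Moreover, $\widehat{\phi^*}(x)+c(x,y)\ge Q\phi(y)$: for $x\in\Omega$ by definition of~$\phi^*$, and for $x\in\partial\Omega$ by definition of~$Q\phi$. So $Q\phi^*\ge Q\phi$, and $J(\phi^*)\ge J(\phi)$.

It is therefore enough to maximize~$J$ among the $\ell$-Lipschitz elements of~$\K$ that equal~$a$ on~$\partial\Omega$. These form a nonempty compact subset of~$C(\ovom)$ by the Arzel\`a--Ascoli theorem, and~$J$ is continuous for the uniform norm.
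\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Take~$\phi$ from Lemma~\ref{lem:dual}, and set $\psi\coloneqq Q\phi$ and $\rho\coloneqq e^{\phi-V}$. By Rademacher's theorem, the Borel maps
\[
S(x)\coloneqq x+\tau\nabla\phi(x),\qquad T(y)\coloneqq y-\tau\nabla\psi(y)
\]
are defined almost everywhere in~$\Omega$.

\emph{Step 1 (the contact set).} The function
\[
G(x,y)\coloneqq\hat\phi(x)+c(x,y)-\hat\psi(y)
\]
is nonnegative on~$Z$: on $\ovom\times\Omega$ because $\psi=Q\phi$, and on $\Omega\times\partial\Omega$ because $\phi\ge a$. Let $\Gamma\coloneqq Z\cap\{G=0\}$. Gradients vanish at interior minima, so every $(x,y)\in\Gamma$ satisfies
\begin{equation}\label{eq:graph}
\begin{aligned}
y&=S(x)&&\text{if $x\in\Omega$ and $\phi$ is differentiable at $x$},\\
x&=T(y)&&\text{if $y\in\Omega$ and $\psi$ is differentiable at $y$}.
\end{aligned}
\end{equation}
In particular, for a.e.~$y\in\Omega$, the minimum defining $Q\phi(y)$ is attained at~$T(y)$ and nowhere else.

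\emph{Step 2 (first variation).} Let $\zeta\in C_c(\Omega)$ be such that $\phi+\epsilon\zeta\in\K$ for small $\epsilon>0$. Fix~$y$ as at the end of Step~1, and let~$x_\epsilon$ attain the minimum defining $Q(\phi+\epsilon\zeta)(y)$. Then
\[
\zeta(x_\epsilon)\le\frac{Q(\phi+\epsilon\zeta)(y)-Q\phi(y)}{\epsilon}\le\zeta(T(y)).
\]
We also have $\hat\phi(x_\epsilon)+c(x_\epsilon,y)\le Q\phi(y)+2\epsilon\norm\zeta_{L^\infty}$. By lower semicontinuity, every cluster point of~$x_\epsilon$ as $\epsilon\downarrow0$ attains the minimum $Q\phi(y)$; hence $x_\epsilon\to T(y)$. Dominated convergence and the maximality of~$\phi$ give
\[
0\ge\lim_{\epsilon\downarrow0}\frac{J(\phi+\epsilon\zeta)-J(\phi)}\epsilon=-\sigma(\zeta),
\qquad\text{where }\sigma\coloneqq\rho\dif x-(T_\#\bar\mu_\Omega)_\Omega.
\]
This applies to every $\zeta\ge0$, and to both~$\zeta$ and~$-\zeta$ if~$\zeta$ is supported in the open set $\{\phi>a\}$. Therefore $0\le\sigma\le\rho\dif x$, and~$\sigma$ is concentrated on $\Omega\cap\{\phi=a\}$.

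\emph{Step 3 (construction of~$\gamma$ and~$\mu$).} If $x\in\Omega$ and $\phi(x)=a(x)$, then $(x,z)\in\Gamma$ for some $z\in\partial\Omega$. Since~$\sigma$ is absolutely continuous, \eqref{eq:graph} shows that $S(x)\in\partial\Omega$ and $(x,S(x))\in\Gamma$ for $\sigma$-a.e.~$x$. Define
\[
\gamma\coloneqq(T,\Id)_\#\bar\mu_\Omega+(\Id,S)_\#\sigma,\qquad
\mu\coloneqq\bar\mu+\pi^1_\#\gamma-\pi^2_\#\gamma.
\]
The plan~$\gamma$ is concentrated on~$\Gamma$, and the restrictions of its marginals to~$\Omega$ are $\rho\dif x$ and~$\bar\mu_\Omega$. Thus $\mu_\Omega=\rho\dif x$, $\mu\in\cone$, and $\gamma\in\Adm_\TrFun(\mu,\bar\mu)$. Property~\eqref{eq:EL} follows from~\eqref{eq:graph}.

\emph{Step 4 (minimality and uniqueness).} Let $\mu'\in\cone$ with $\Ent(\mu')<\infty$ and $\mu'_\Omega=\rho'\dif x$, and let $\gamma'\in\Adm_\TrDis(\mu',\bar\mu)$. By (A1)--(A2),
\[
\int G\dif\gamma'=\frac{\cost(\gamma')}{2\tau}+\int_\Omega(\phi\rho'-\psi\bar\rho)\dif x+(\mu'-\bar\mu)_{\partial\Omega}(\Psi).
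\]
Since $\phi=\log\rho+V$, this can be rewritten as
\begin{equation}\label{eq:key}
\Ent(\mu')+\frac{\cost(\gamma')}{2\tau}
=\lambda+\int_\Omega\Bigl(\rho'\log\frac{\rho'}\rho-\rho'+\rho\Bigr)\dif x+\int G\dif\gamma',
\end{equation}
where $\lambda\coloneqq J(\phi)+\abs\Omega+\bar\mu_{\partial\Omega}(\Psi)$ does not depend on $(\mu',\gamma')$. Both integrals in~\eqref{eq:key} are nonnegative if $\gamma'\in\Adm_\TrFun(\mu',\bar\mu)$, and both vanish for $(\mu,\gamma)$. So~$\mu$ is a minimizer and~$\gamma$ is optimal.

Now let~$\mu'$ be any minimizer, and let $\gamma'\in\Adm_\TrFun(\mu',\bar\mu)$ be optimal (Lemma~\ref{lem:opt}). Both integrals must vanish, so $\rho'=\rho$ and~$\gamma'$ is concentrated on~$\Gamma$. By~\eqref{eq:graph} and~(A1),
\[
\gamma'|_{\Omega\times\ovom}=(\Id,S)_\#(\rho\dif x),\qquad
\gamma'|_{\ovom\times\Omega}=(T,\Id)_\#(\bar\rho\dif x).
\]
The same holds for~$\gamma$, and these two sets cover~$Z$. Hence $\gamma'=\gamma$, and $\mu'=\mu$ by~(A2).
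\end{proof}

\begin{remark}
The inequality $\phi\ge a$ appears in~\cite[Proposition~5.4]{Q} as a consequence of minimality; here it is the starting point. For related descriptions of optimal plans with a boundary reservoir, see~\cite[Proposition~2.3]{FG} and~\cite[Proposition~3.2]{Mor}.
\end{remark}

\subsection{Pointwise convergence}
From now on, $\tau\le1$ and $2\tau L^2\le1$. We abbreviate $\rho^n\coloneqq\rho^\tau_{n\tau}$. For $n\ge1$, we let~$\phi^n$ and $\gamma^n\in\Adm_\TrFun(\mu^\tau_{n\tau},\mu^\tau_{(n-1)\tau})$ be given by Proposition~\ref{prop:step}.

\begin{proposition}\label{prop:weak}
Every sequence $\tau\to0$ has a subsequence along which, for every $t\ge0$, the densities~$\rho^\tau_t$ converge to some~$\rho_t$, weakly in~$L^1(\Omega)$ and w.r.t.~$Wb_2$. The curve $t\mapsto\rho_t\dif x$ is continuous in duality with~$C_c(\Omega)$.
\end{proposition}

The only a priori estimate we need concerns the functional
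\[
\F(\rho)\coloneqq\int_\Omega\bigl(\rho\log\rho+(V-\Psi-1)\rho+e^{1+\Psi-V}\bigr)\dif x.
\]
Up to an additive constant, $\Ent(\mu)$ equals $\F(\rho)+\mu(\Psi)$. The inequality $r\log r-r+e^s\ge rs$, with $s=1+\Psi-V$, gives
\begin{equation}\label{eq:F}
\norm\rho_{L^1}\le\F(\rho),\qquad\text{and hence}\qquad\int_\Omega\rho\log\rho\dif x\le\const\,\F(\rho).
\end{equation}

\begin{lemma}[Energy bound]\label{lem:energy}
For every $N\in\N_0$,
\[
\F(\rho^N)+\frac1{4\tau}\sum_{n=1}^N\cost(\gamma^n)\le e^{4L^2N\tau}\F(\rho_0).
\]
\end{lemma}

\begin{proof}
Compare the $n$-th minimizer with its predecessor. Then use (A2), Young's inequality (as in~\cite[Lemma~4.8]{Q}, after~\cite{Mor}), \eqref{eq:mass}, and~\eqref{eq:F}:
\begin{align*}
\F(\rho^n)-\F(\rho^{n-1})+\frac{\cost(\gamma^n)}{2\tau}
&\le\int\bigl(\Psi(y)-\Psi(x)\bigr)\dif\gamma^n\\
&\le\frac{\cost(\gamma^n)}{4\tau}+\tau L^2\bigl(\F(\rho^n)+\F(\rho^{n-1})\bigr).
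\end{align*}
Since $\frac{1+s}{1-s}\le e^{4s}$ for $s=\tau L^2\le\frac12$, we get $\F(\rho^n)+\cost(\gamma^n)/(4\tau)\le e^{4L^2\tau}\F(\rho^{n-1})$. The claim follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
For $\zeta\in C^2_c(\Omega)$, Condition~(A1) gives
\begin{equation}\label{eq:incr}
\int_\Omega\zeta\,(\rho^n-\rho^{n-1})\dif x=\int\bigl(\zeta(x)-\zeta(y)\bigr)\dif\gamma^n.
\end{equation}
Let $0\le s\le t\le\bar t$, and sum over the indices with $s<n\tau\le t$. By the Cauchy--Schwarz inequality, \eqref{eq:mass}, \eqref{eq:F}, and Lemma~\ref{lem:energy},
\begin{equation}\label{eq:holder}
\Bigl|\int_\Omega\zeta\,(\rho^\tau_t-\rho^\tau_s)\dif x\Bigr|
\le\const_\zeta\Bigl(\sum_n\norm{\gamma^n}\Bigr)^{\frac12}\Bigl(\sum_n\cost(\gamma^n)\Bigr)^{\frac12}
\le\const_{\zeta,\bar t}\sqrt{t-s+\tau}.
\end{equation}
For each~$t$, the family $(\rho^\tau_t)_\tau$ is relatively weakly compact in~$L^1(\Omega)$, by Lemma~\ref{lem:energy}, \eqref{eq:F}, and~(F1). Choose a subsequence that converges weakly at all rational times. By~\eqref{eq:holder}, $\int_\Omega\zeta\rho^\tau_t\dif x$ then converges for all~$t$ and~$\zeta$. So $(\rho^\tau_t)_\tau$ has only one weak cluster point~$\rho_t$, and converges to it. Continuity in time follows from~\eqref{eq:holder} and the mass bound.

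Finally, fix~$t$. By adding multiples of one Dirac mass on~$\partial\Omega$, bring $\rho_t\dif x$ and all the $\rho^\tau_t\dif x$ to the same total mass. The resulting measures converge weakly on~$\ovom$, hence w.r.t.~$W_2$ by~(F3). Their couplings satisfy~(A1), so $Wb_2(\rho^\tau_t\dif x,\rho_t\dif x)\to0$.
\end{proof}

\subsection{Boundary condition, strong convergence, and equation}

\begin{proposition}\label{prop:limit}
Let $\tau\to0$ along a subsequence as in Proposition~\ref{prop:weak}. Let $\bar t>0$, and let $q\in[1,\infty)$ satisfy $q(d-2)<d$. Then $g\coloneqq\sqrt{\rho e^V}-e^{\Psi/2}$ lies in $L^2\bigl(0,\bar t;W^{1,2}_0(\Omega)\bigr)$, and
\begin{equation}\label{eq:strong}
\rho\in L^1\bigl(0,\bar t;L^q(\Omega)\bigr),\qquad
\int_\tau^{\bar t}\norm{\rho^\tau_t-\rho_t}_{L^q}\dif t\to0.
\end{equation}
Moreover, $t\mapsto\rho_t\dif x$ is a weak solution.
\end{proposition}

The discrete counterpart of~$g$ is
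\[
g^\tau_t\coloneqq\sqrt{\rho^\tau_te^V}-e^{\Psi_\tau/2},\qquad\text{where }\Psi_\tau\coloneqq\max\{a,\Psi\}.
\]

\begin{lemma}[Sobolev bound]\label{lem:sobolev}
We have $0\le\Psi_\tau-\Psi\le\tau L^2/2$. For $t\ge\tau$, the function~$g^\tau_t$ lies in $W^{1,2}_0(\Omega)$, and $A^\tau(t)\coloneqq\norm{\nabla g^\tau_t}_{L^2}^2$ satisfies $\int_\tau^{\bar t}A^\tau\dif t\le\const_{\bar t}$.
\end{lemma}

\begin{proof}
If~$z$ attains the maximum defining~$a(x)$, then
\[
a(x)-\Psi(x)\le L\abs{x-z}-\frac{\abs{x-z}^2}{2\tau}\le\frac{\tau L^2}2.
\]
This proves the first claim, and shows that $\abs{x-z}\le2\tau L$ when $a(x)>\Psi(x)$. Wherever~$a$ is differentiable in~$\Omega$, we have $\nabla a(x)=(z-x)/\tau$. Hence $\abs{\nabla\Psi_\tau}\le2L$ a.e.\ in~$\Omega$.

Let $n\coloneqq\lfloor t/\tau\rfloor\ge1$. On~$\partial\Omega$ we have $\phi^n=a=\Psi_\tau$, so $g^\tau_t=e^{\phi^n/2}-e^{\Psi_\tau/2}$ lies in $W^{1,2}_0(\Omega)$ by~(F2). By~\eqref{eq:EL},
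\[
A^\tau(t)\le\const\Bigl(1+\int_\Omega\abs{\nabla\phi^n}^2\rho^n\dif x\Bigr)\le\const\Bigl(1+\frac{\cost(\gamma^n)}{\tau^2}\Bigr).
\]
Integrate in~$t$ and apply Lemma~\ref{lem:energy}.
\end{proof}

To prove~\eqref{eq:strong} we pass through convergence in measure in time, an idea we take from R.~Rossi and G.~Savar\'e~\cite{RS}.

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
We may assume that $q>1$.

\emph{Step 1 (a fixed time).} Fix $t>0$, and suppose that~$A^\tau(t)$ is bounded along some subsequence. By~(F2), any subsequence of it has a further one along which~$g^\tau_t$ converges to some~$w$, weakly in $W^{1,2}_0(\Omega)$ and strongly in~$L^{2q}(\Omega)$. Then $w+e^{\Psi/2}\ge0$ and $\rho^\tau_t\to(w+e^{\Psi/2})^2e^{-V}$ in~$L^q(\Omega)$. This limit must be~$\rho_t$, so $w=g_t$. We have shown that
\begin{equation}\label{eq:fixed}
g^\tau_t\rightharpoonup g_t\ \text{ in }W^{1,2}_0(\Omega)\qquad\text{and}\qquad\rho^\tau_t\to\rho_t\ \text{ in }L^q(\Omega)
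\end{equation}
along every subsequence on which~$A^\tau(t)$ is bounded.

\emph{Step 2 (boundary condition).} By Fatou's lemma and Lemma~\ref{lem:sobolev}, the function $A\coloneqq\liminf_\tau A^\tau$ is integrable on $(0,\bar t\,)$. Whenever $A(t)<\infty$, \eqref{eq:fixed} gives $g_t\in W^{1,2}_0(\Omega)$ and $\norm{\nabla g_t}_{L^2}^2\le A(t)$. Hence $g\in L^2\bigl(0,\bar t;W^{1,2}_0(\Omega)\bigr)$. (Measurability in time follows from Pettis' theorem, since~$\rho$ is a pointwise weak limit of step functions.)

\emph{Step 3 (strong convergence).} Set $u^\tau(t)\coloneqq\norm{\rho^\tau_t-\rho_t}_{L^q}$ for $t\ge\tau$, and $u^\tau(t)\coloneqq A^\tau(t)\coloneqq0$ for $t<\tau$. Fix $\epsilon,M>0$. By~\eqref{eq:fixed}, each $t\in(0,\bar t\,)$ belongs to only finitely many of the sets $\{u^\tau>\epsilon,\ A^\tau\le M\}$, so their measure in $(0,\bar t\,)$ tends to zero. The measure of $\{A^\tau>M\}$ is at most $\const_{\bar t}/M$. Thus $u^\tau\to0$ in measure on $(0,\bar t\,)$.

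Pick $\beta\in(q,\infty)$ with $\beta(d-2)<d$, and define $\theta\in(0,1)$ by $\frac1q=1-\theta+\frac\theta\beta$. H\"older's inequality, the mass bound, and~(F2) yield
\[
\norm{\rho^\tau_t}_{L^q}^{1/\theta}\le\const_{q,\bar t}\norm{\rho^\tau_t}_{L^\beta}\le\const_{q,\bar t}\bigl(1+A^\tau(t)\bigr),\qquad\tau\le t\le\bar t.
\]
The same bound holds for~$\rho_t$, with~$A$ in place of~$A^\tau$, a.e.\ in $(0,\bar t\,)$. So $(u^\tau)_\tau$ is bounded in $L^{1/\theta}(0,\bar t\,)$, and~\eqref{eq:strong} follows from Vitali's convergence theorem.

\emph{Step 4 (equation).} Let $\omega\Subset\Omega$ be open and let $\zeta\in C^2_c(\omega)$. Since~$\phi^n$ is Lipschitz, the chain rule gives $\rho^n\nabla\phi^n=\nabla\rho^n+\rho^n\nabla V$ in~$\omega$. Since~$\nabla\zeta$ vanishes on~$\partial\Omega$, \eqref{eq:EL} and an integration by parts give
\[
\int\langle\nabla\zeta(x),x-y\rangle\dif\gamma^n
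=-\tau\int_\Omega\langle\nabla\zeta,\nabla\phi^n\rangle\rho^n\dif x
=\tau\int_\Omega\rho^n\mathcal L\zeta\dif x.
\]
By Taylor's formula on~$\R^d$, the left-hand side differs from~\eqref{eq:incr} by at most $\const_\zeta\,\cost(\gamma^n)$. Summing over $n\le N\coloneqq\lfloor t/\tau\rfloor$ and using Lemma~\ref{lem:energy}, we find
\[
\Bigl|\int_\Omega\zeta\,(\rho^\tau_t-\rho_0)\dif x-\int_\tau^{(N+1)\tau}\!\!\int_\Omega\rho^\tau_r\,\mathcal L\zeta\dif x\dif r\Bigr|\le\const_{\zeta,t}\,\tau.
\]
Both~$\nabla V$ and~$\mathcal L\zeta$ lie in~$L^p(\omega)$ for some $p>d$, and~\eqref{eq:strong} applies with~$q$ equal to the conjugate exponent of~$p$. This gives the integrability required in Section~\ref{sec:weak}, and lets us pass to the limit. We obtain~\eqref{eq:weak} for $s=0$, and then for every~$s$ by subtraction. Continuity in time is part of Proposition~\ref{prop:weak}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

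\section{Proof of Theorem~\ref{thm:1d}}\label{sec:1d}

Let $\Omega=(0,1)$, and write $W\coloneqq\TrDis$ and $m\coloneqq e^{-V}\dif x$. For $\mu\in\cone$, define
\[
\I(\mu)\coloneqq4\int_\Omega\abs{\partial_xf}^2\dif m
\qquad\text{if $\mu_\Omega=f^2m$, with $f\ge0$ and $f-e^{\Psi/2}\in W^{1,2}_0(\Omega)$},
\]
and $\I(\mu)\coloneqq\infty$ otherwise.

\subsection{The metric setting}
Let $(X,\mathsf d)$ be a metric space and let $E\colon X\to\R\cup\{\infty\}$. At points where~$E$ is finite, its descending slope is
\[
\abs{\partial E}(x)\coloneqq\limsup_{y\to x}\frac{(E(x)-E(y))_+}{\mathsf d(x,y)},
\]
or zero if~$x$ is isolated. A locally absolutely continuous curve $(x_t)_{t\ge0}$, with metric derivative~$\abs{\dot x_t}$, is \emph{of maximal slope} if~$E(x_t)$ agrees a.e.\ with a nonincreasing real function whose derivative is a.e.\ at most $-\frac12\abs{\dot x_t}^2-\frac12\abs{\partial E}^2(x_t)$. As in~\cite{Q}, we use the general theory of L.~Ambrosio, N.~Gigli, and G.~Savar\'e.

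\begin{theorem}[{\cite[Lemma~3.1.5, Proposition~2.2.3, Theorem~2.3.1, Remark~2.3.2]{AGS}}]\label{thm:AGS}
Let~$X$ be complete, with relatively compact bounded sets. Let $E\colon X\to\R$ be lower semicontinuous, with $E+\mathsf d^2(\cdot,x_*)/(2\tau_*)$ bounded below for some $x_*\in X$ and $\tau_*>0$.
\begin{enumerate}
\item[(a)] For every $x\in X$ there are $\tau_k\downarrow0$ and minimizers~$x_k$ of $E+\mathsf d^2(\cdot,x)/(2\tau_k)$ such that $\mathsf d(x_k,x)/\tau_k\to\abs{\partial E}(x)$.
\item[(b)] Suppose that~$\abs{\partial E}$ is lower semicontinuous, and that $E(x_k)\to E(x)$ whenever $x_k\to x$ with $E(x_k)$ and $\abs{\partial E}(x_k)$ bounded above. Let $x^\tau_0=x_0$ be fixed, and let $x^\tau_{n+1}$ minimize $E+\mathsf d^2(\cdot,x^\tau_n)/(2\tau)$. Then every sequence $\tau\to0$ has a subsequence along which $t\mapsto x^\tau_{\lceil t/\tau\rceil}$ converges pointwise to a curve of maximal slope.
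\end{enumerate}
\end{theorem}

We will apply it to sublevels of~$\Ent$. Restricting to a sublevel changes neither the slope nor the minimizers.

\begin{lemma}\label{lem:metric}
The functional~$W$ is a distance on~$\cone$, and every nonempty sublevel of~$\Ent$ satisfies the standing assumptions of Theorem~\ref{thm:AGS}. If $W(\mu^k,\mu)\to0$ and $\sup_k\Ent(\mu^k)<\infty$, then the densities of~$\mu^k_\Omega$ converge weakly in~$L^1(\Omega)$ to that of~$\mu_\Omega$. If, in addition, $\sup_k\I(\mu^k)<\infty$, then
\begin{equation}\label{eq:lsc}
\I(\mu)\le\liminf_{k\to\infty}\I(\mu^k)\qquad\text{and}\qquad\Ent(\mu^k)\to\Ent(\mu).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1 (distance).} Let $b\coloneqq\delta_0+\delta_1$. For large~$j$, the measures $\mu+jb$ and $\nu+jb$ are nonnegative with equal mass, and their couplings lie in $\Adm_W(\mu,\nu)$. Conversely, any $\gamma\in\Adm_W(\mu,\nu)$ becomes such a coupling, for all large~$j$, after adding atoms at $(0,0)$ and $(1,1)$. So $W(\mu,\nu)$ is both the infimum and the limit of $W_2(\mu+jb,\nu+jb)$ as $j\to\infty$. It is therefore finite and symmetric, and satisfies the triangle inequality. Since $\abs{x-y}=\abs{x-y}^2$ outside~$Z$, \eqref{eq:mass} gives, for Lipschitz~$\zeta$,
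\begin{equation}\label{eq:lip}
\abs{\mu(\zeta)-\nu(\zeta)}\le(\Lip\zeta)\Bigl(W(\mu,\nu)\sqrt{\mu(\Omega)+\nu(\Omega)}+W^2(\mu,\nu)\Bigr).
\end{equation}
In particular, $W(\mu,\nu)=0$ only if $\mu=\nu$.

\emph{Step 2 (compactness).} Fix $\nu\in\cone$. From~\eqref{eq:F} and~\eqref{eq:lip} with $\zeta=\Psi$, we get the required lower bound
\[
\Ent(\mu)\ge\tfrac12\F(\rho)-\const_\nu\bigl(1+W^2(\mu,\nu)\bigr).
\]
Along a $W$-bounded sequence~$(\mu^k)_k$ in a sublevel, $\F$ is thus bounded. So are the masses at~$0$ and~$1$, by~\eqref{eq:lip} with $\zeta(x)=1-x$ and $\zeta(x)=x$. Along a subsequence, these masses converge, and the densities converge weakly in~$L^1(\Omega)$. Let $\mu\in\cone$ be the limit. By~(F3), $W(\mu^k,\mu)\le W_2(\mu^k+jb,\mu+jb)\to0$ for a fixed large~$j$. Moreover $\Ent(\mu)\le\liminf_k\Ent(\mu^k)$, by weak lower semicontinuity of convex integral functionals. This proves compactness, completeness, lower semicontinuity, and the claim on the densities.

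\emph{Step 3 (proof of~\eqref{eq:lsc}).} Write $\mu^k_\Omega=f_k^2m$. The sequence~$(f_k)_k$ is bounded in $W^{1,2}(0,1)$, so subsequences converge weakly in this space and uniformly. By Step~2, any limit~$f$ satisfies $\mu_\Omega=f^2m$, and the boundary masses converge. Both claims follow.
\end{proof}

\subsection{The two schemes coincide}

\begin{proposition}\label{prop:same}
Let $2\tau\abs{\Psi(1)-\Psi(0)}<1$, and let $\bar\mu,\mu$ be as in Proposition~\ref{prop:step}. Then~$\mu$ is the only minimizer of $\Ent+W^2(\cdot,\bar\mu)/(2\tau)$, and $\I(\mu)\le W^2(\mu,\bar\mu)/\tau^2$.
\end{proposition}

\begin{proof}
The function~$G$ vanishes at $(0,0)$ and $(1,1)$, and it is strictly positive at $(0,1)$ and $(1,0)$. Hence $G\ge0$ everywhere, and~\eqref{eq:key} shows that~$\mu$ is a minimizer, with $W^2(\mu,\bar\mu)=\cost(\gamma)$. On~$\partial\Omega$ we now have $\phi=a=\Psi$. Thus $\I(\mu)=\int_\Omega\abs{\partial_x\phi}^2\rho\dif x\le\cost(\gamma)/\tau^2$ by~\eqref{eq:EL}.

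Let~$\mu'$ be any minimizer. To compute $W(\mu',\bar\mu)$, it suffices to use plans without atoms at $(0,0)$ and $(1,1)$. Their mass outside~$Z$ is at most their cost, so the proof of Lemma~\ref{lem:opt} provides an optimal~$\gamma'$ among them. By~\eqref{eq:key}, $\int G\dif\gamma'=0$, which forces $\gamma'\in\Adm_\TrFun(\mu',\bar\mu)$. Therefore $\mu'=\mu$ by Proposition~\ref{prop:step}.
\end{proof}

\subsection{Slope formula and conclusion}

\begin{proposition}[{cf.~\cite[Proposition~6.1]{Q}}]\label{prop:slope}
If $\Ent(\mu)<\infty$, then $\abs{\partial\Ent}^2(\mu)=\I(\mu)$.
\end{proposition}

Bounding the slope by a pointwise inequality along a plan, without geodesic convexity, is done in~\cite[Section~7]{AGS14} for Lipschitz densities bounded away from zero. The use of the maximal function is borrowed from~\cite[Lemma~6.4]{Q}.

\begin{proof}
\emph{Step 1 (inequality~$\ge$).} Assume that the slope is finite, and take $\tau_k,\mu^k$ from Theorem~\ref{thm:AGS}(a). Then $\mu^k\to\mu$ and $\Ent(\mu^k)\le\Ent(\mu)$. By Proposition~\ref{prop:same} and~\eqref{eq:lsc},
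\[
\I(\mu)\le\liminf_{k\to\infty}\I(\mu^k)\le\lim_{k\to\infty}\frac{W^2(\mu^k,\mu)}{\tau_k^2}=\abs{\partial\Ent}^2(\mu).
\]

\emph{Step 2 (a bound along any plan).} Assume that $\I(\mu)<\infty$. Then $\mu_\Omega=f^2m$, with~$f$ continuous on~$[0,1]$ and equal to~$e^{\Psi/2}$ on~$\partial\Omega$. Let $\Ent(\nu)<\infty$, write $\nu_\Omega=h^2m$ with $h\ge0$, and set $h\coloneqq f$ on~$\partial\Omega$. Let $\gamma\in\Adm_W(\mu,\nu)$ with $\cost(\gamma)\le1$. Both~$f(x)$ and~$h(y)$ are positive $\gamma$-a.e., and (A1)--(A2) give
\[
\Ent(\mu)-\Ent(\nu)=2\int\log\frac{f(x)}{h(y)}\dif\gamma+\int_\Omega(h^2-f^2)\dif m.
\]
The last integral is at most $2\int_\Omega h(h-f)\dif m=2\int\bigl(1-\frac{f(y)}{h(y)}\bigr)\dif\gamma$. Hence
\[
\Ent(\mu)-\Ent(\nu)\le2\int R\dif\gamma,\qquad R(x,y)\coloneqq1+\log\frac{f(x)}{h(y)}-\frac{f(y)}{h(y)}.
\]
The inequalities $1+\log s\le s$ and $1+\log s\le2\sqrt s$ show that
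\begin{equation}\label{eq:R}
R(x,y)\le\frac{f(x)-f(y)}{h(y)}\qquad\text{and}\qquad R(x,y)\le\frac{\const_\mu}{\sqrt{h(y)}}.
\end{equation}

\emph{Step 3 (inequality~$\le$).} Fix $\delta\in(0,1)$, let $\Omega_\delta\coloneqq(0,\delta]\cup[1-\delta,1)$, and define
\[
D_\delta(x)\coloneqq\sup\Bigl\{\frac{\abs{f(x)-f(y)}}{\abs{x-y}}:y\in[0,1],\ 0<\abs{x-y}\le\delta\Bigr\}.
\]
Consider $\tilde\gamma\coloneqq h(y)^{-2}\gamma$. Its restriction to $\ovom\times\Omega$ has second marginal at most~$m$, while $\tilde\gamma\le\const\,\gamma$ on $\ovom\times\partial\Omega$.

On $U\coloneqq\{\abs{x-y}\le\delta\}$ we use the first bound in~\eqref{eq:R}, which vanishes on the diagonal. Off the diagonal, the difference quotient of~$f$ is at most~$D_\delta(y)$ if $y\in\Omega$. If $y\in\partial\Omega$, it is at most~$D_\delta(x)$, and $x\in\Omega_\delta$. Since the density of~$\mu_\Omega$ is bounded, the Cauchy--Schwarz inequality gives
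\[
\int_UR\dif\gamma\le B_\delta\sqrt{\cost(\gamma)},\qquad
B_\delta^2\coloneqq\int_\Omega D_\delta^2\dif m+\const_\mu\int_{\Omega_\delta}D_\delta^2\dif x.
\]
For the complement, we have $\gamma(U^c)\le\cost(\gamma)/\delta^2$ and $\tilde\gamma(U^c)\le m(\Omega)+\const/\delta^2$. By the second bound in~\eqref{eq:R} and H\"older's inequality,
\[
\int_{U^c}R\dif\gamma\le\const_\mu\,\tilde\gamma(U^c)^{1/4}\gamma(U^c)^{3/4}\le\const_{\mu,\delta}\,\cost(\gamma)^{3/4}.
\]
Taking the infimum over~$\gamma$, we obtain, whenever $W(\mu,\nu)<1$,
\[
\Ent(\mu)-\Ent(\nu)\le2B_\delta W(\mu,\nu)+\const_{\mu,\delta}W^{3/2}(\mu,\nu).
\]
Thus $\abs{\partial\Ent}(\mu)\le2B_\delta$. As $\delta\downarrow0$, we have $D_\delta\to\abs{\partial_xf}$ a.e. Moreover, $D_\delta$ is at most twice the Hardy--Littlewood maximal function of~$\partial_xf$ (extended by zero), which lies in~$L^2$. By dominated convergence, $4B_\delta^2\to\I(\mu)$.
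\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1d}]
Statement~1 follows from Proposition~\ref{prop:same}. By Proposition~\ref{prop:slope} and Lemma~\ref{lem:metric}, Theorem~\ref{thm:AGS}(b) applies to the sublevel $\{\Ent\le\Ent(\mu_0)\}$. This gives Statements~2 and~4, because $W^2(\mu^\tau_{\lceil t/\tau\rceil\tau},\mu^\tau_t)\le\const_t\,\tau$ by Lemma~\ref{lem:energy}. Finally, by Lemma~\ref{lem:metric}, $\rho^\tau_t$ converges weakly in~$L^1(\Omega)$ to the density of~$(\mu_t)_\Omega$ for every~$t$. No further extraction is then needed in the proof of Proposition~\ref{prop:weak}, and Proposition~\ref{prop:limit} gives Statement~3.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS}
L.~Ambrosio, N.~Gigli, and G.~Savar\'e.
\emph{Gradient flows in metric spaces and in the space of probability measures}.
Birkh\"auser, Basel, second edition, 2008.

\bibitem{AGS14}
L.~Ambrosio, N.~Gigli, and G.~Savar\'e.
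Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below.
\emph{Invent. Math.}, 195:289--391, 2014.

\bibitem{Bre}
H.~Brezis.
\emph{Functional analysis, Sobolev spaces and partial differential equations}.
Springer, New York, 2011.

\bibitem{EM}
M.~Erbar and G.~Meglioli.
Gradient flow for a class of diffusion equations with Dirichlet boundary data.
arXiv:2408.05987.

\bibitem{FG}
A.~Figalli and N.~Gigli.
A new transportation distance between non-negative measures, with applications to gradients flows with Dirichlet boundary conditions.
\emph{J. Math. Pures Appl.}, 94:107--130, 2010.

\bibitem{Gan}
W.~Gangbo.
An elementary proof of the polar factorization of vector-valued functions.
\emph{Arch. Rational Mech. Anal.}, 128:381--399, 1994.

\bibitem{Gw}
M.~Gw\'o\'zd\'z.
Sharp continuity moduli for Dirichlet heat flow in boundary-reservoir transport metrics.
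arXiv:2607.16874.

\bibitem{JKT}
M.~Jacobs, I.~Kim, and J.~Tong.
The $L^1$-contraction principle in optimal transport.
arXiv:2006.09557.

\bibitem{JKO}
R.~Jordan, D.~Kinderlehrer, and F.~Otto.
The variational formulation of the Fokker--Planck equation.
\emph{SIAM J. Math. Anal.}, 29:1--17, 1998.

\bibitem{KKS}
D.~Kim, D.~Koo, and G.~Seo.
A gradient flow for the porous medium equations with Dirichlet boundary conditions.
arXiv:2212.06092.

\bibitem{Mor}
J.~Morales.
A new family of transportation costs with applications to reaction-diffusion and parabolic equations with boundary conditions.
\emph{J. Math. Pures Appl.}, 112:41--88, 2018.

\bibitem{Q}
F.~Quattrocchi.
Variational structures for the Fokker--Planck equation with general Dirichlet boundary conditions.
\emph{Calc. Var. Partial Differential Equations}, doi:10.1007/s00526-025-03193-1. arXiv:2403.07803.

\bibitem{RS}
R.~Rossi and G.~Savar\'e.
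Tightness, integral equicontinuity and compactness for evolution problems in Banach spaces.
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 2:395--431, 2003.

\bibitem{San}
F.~Santambrogio.
\emph{Optimal transport for applied mathematicians}.
Birkh\"auser, Cham, 2015.

\end{thebibliography}
\end{document}
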